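# Möbius and Blaschke covariance of entanglement entropy in fermionic chains: critical states and several intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ares, Esteve, Falceto and de Queiroz showed that the entanglement entropy of one long interval in a gapped fermionic chain is invariant under Möbius transformations of momentum space. They later conjectured a transformation law for critical chains. We prove this law for every piecewise smooth matrix symbol, every Rényi index and any number of intervals. We extend it from Möbius maps to all finite Blaschke products, and show that no other smooth circle map of positive degree obeys it. The proof gives the entropy of several intervals up to $o(1)$, as conjectured by Ares, Esteve and Falceto.

## 1. Introduction

### 1.1 Setting

Let $\mathcal P$ be the algebra of functions on the unit circle $\mathbb T$ that are $C^\infty$, up to the endpoints, on each arc of some finite partition. A *symbol* is a Hermitian $m\times m$ matrix $a$ with entries in $\mathcal P$ and $0\le a\le1$. Its set of jumps is $\Gamma(a)$, and $a(\tau\pm)=\lim_{\theta\downarrow0}a(\tau e^{\pm i\theta})$.

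Identify $\ell^2(\mathbb Z)$ with $L^2(\mathbb T)$. Let $P_X$ be the projection onto $X\subset\mathbb Z$, and put $P_+=P_{[0,\infty)}$, $P_-=1-P_+$ and
$$T_X(a)=P_XaP_X=(\hat a(x-y))_{x,y\in X}.$$
Fix $p\ge1$. For integers $x_1<\dots<x_{2p}$ put
$$X=\bigcup_{i=1}^p[x_{2i-1},x_{2i}),\qquad \ell(X)=\min_j(x_{j+1}-x_j),\qquad \Lambda(X)=-\sum_{i<j}(-1)^{i+j}\log(x_j-x_i).$$
For one interval, $\Lambda(X)=\log|X|$. We study
$$F_f(X,a)=\operatorname{Tr}f(T_X(a))-|X|\int_0^{2\pi}\operatorname{tr}f(a(e^{i\theta}))\,\frac{d\theta}{2\pi}$$
for complex-valued $f$ in the Sobolev space $W^{1,s}[0,1]$, where $1<s<\infty$.

Let $h_\alpha(t)=(1-\alpha)^{-1}\log(t^\alpha+(1-t)^\alpha)$ for $0<\alpha\le\infty$, with the usual limits at $1$ and $\infty$. Each $h_\alpha$ lies in $W^{1,s}$ for some $s>1$. The Rényi entropy $S_\alpha(X)$ of the fermions in $X$ is $\operatorname{Tr}h_\alpha(T_X(a))$ in a number-conserving quasifree state, and half of this in the doubled description used when there is pairing.

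Ground states of finite-range quadratic Hamiltonians without a flat zero band have projection-valued symbols in our class, whether or not they are gapped. In the notation of [1], $a=(1+M)/2$.

### 1.2 Previous results

**Gapped chains.** Using the formula of Its, Mezzadri and Mo [14], the paper [1] shows that $\lim S_\alpha$ for one interval is invariant under the Möbius subgroup $SO(1,1)$. It assumes a gap and real finite-range couplings. The sequel [2] allows complex couplings.

**Critical chains.** For $\phi\in SO(1,1)$ and a parity-invariant critical ground state, [2] conjectures
$$S_\alpha'-S_\alpha\longrightarrow\frac{\alpha+1}{12\alpha}\sum_{\tau\in\Gamma(a)}\log|\phi'(\tau)|.\tag{1}$$
This is derived there in special cases with an explicit entropy formula, such as the scalar case going back to Jin and Korepin [15]. Otherwise it is checked numerically. Variants are proposed for parity-breaking states and for several intervals.

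**Several intervals.** Ares, Esteve and Falceto [3] conjectured an expansion $S_\alpha(X)=A_\alpha|X|+B_\alpha\Lambda(X)+pC_\alpha+o(1)$ for scalar symbols, and a corresponding formula for determinants. Analogues are known for continuum massless fermions [9, 20] and in a dilute limit on a ring [8]. Two intervals separated by one site are treated in [7].

**General asymptotics.** Basor, Ehrhardt and Virtanen [5] found the asymptotics of block Toeplitz determinants with jumps, including the constant. Their theorem concerns one interval and spectral parameters away from the spectral interval, whereas $h_\alpha$ is generally singular at its ends. For rough test functions, the continuum Landau–Widom formula and its extensions [17, 18, 6, 16] give the logarithmic term. The law (1) concerns the next, constant, term.

To my knowledge, the conjectures of [2] and [3] have remained open.

### 1.3 New results

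For $\tau\in\Gamma(a)$ and a function $g$ on $[0,1]$, put
$$f_\tau(t)=\operatorname{tr}f\big((1-t)a(\tau-)+t\,a(\tau+)\big),\qquad b(g)=\frac1{2\pi^2}\int_0^1\frac{g(t)-(1-t)g(0)-tg(1)}{t(1-t)}\,dt .$$
A *Blaschke product of degree* $d\ge1$ is a map $B(z)=e^{i\vartheta}\prod_{j=1}^d\frac{z-w_j}{1-\bar w_jz}$ with $|w_j|<1$. It restricts to an orientation-preserving $d$-fold covering of $\mathbb T$. Degree one gives the Möbius automorphisms of the disc.

**Theorem 1.** Let $a$ be a symbol and $f\in W^{1,s}[0,1]$ with $s>1$. Put $b_f(a)=\sum_{\tau\in\Gamma(a)}b(f_\tau)$.

1. For all $X$ with $p$ components, $\;|F_f(X,a)-b_f(a)\Lambda(X)|\le C(a,p,s)\,\|f'\|_s$.
2. There is a constant $c_f(a)$, independent of $p$, such that
$$F_f(X,a)=b_f(a)\Lambda(X)+p\,c_f(a)+o(1)\qquad\text{as }\ell(X)\to\infty .$$
No condition is imposed on the ratios of the lengths and gaps.
3. For every Blaschke product $B$ of degree $d$, we have $b_f(a\circ B)=d\,b_f(a)$ and
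$$\boxed{\;c_f(a\circ B)=d\,c_f(a)-\sum_{\tau\in\Gamma(a)}b(f_\tau)\sum_{\sigma:\,B(\sigma)=\tau}\log|B'(\sigma)|\;}$$

Part 2 proves the entropy conjecture of [3] and extends it to matrix symbols. Part 1 fails for $s=1$, because $b$ is unbounded on $W^{1,1}$.

**The conjecture (1).** Take a projection-valued $a$, so that the volume term vanishes, and take $B=\phi^{-1}$. For the chains of [1, 2], Theorem 1 gives
$$S'_\alpha(X)-S_\alpha(X)\longrightarrow p\sum_{\tau\in\Gamma(a)}\tfrac12\,b\big((h_\alpha)_\tau\big)\log|\phi'(\tau)| .$$
Recall that $b(h_\alpha)=\frac{\alpha+1}{12\alpha}$ [15, 18]. At a jump between complementary rank-one projections, $(h_\alpha)_\tau=2h_\alpha$, which proves (1). At a Fermi point of a parity-breaking state, $a$ jumps between a rank-one projection and $0$ or $1$, and the weight is $\frac{\alpha+1}{24\alpha}$. With no jumps and $p=1$ we recover the theorem of [1].

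**Higher degree.** Suppose $B$ has real coefficients, and put $Q(z)=\prod_j(1-\bar w_jz)$. Let $\Theta,\Xi$ be the Laurent polynomials of a range-$L$ Hamiltonian of [1]. Then
$$(Q(z)Q(1/z))^L\,\Theta(B(z))\qquad\text{and}\qquad(Q(z)Q(1/z))^L\,\Xi(B(z))$$
define a Hamiltonian of the same class, of range at most $dL$, with symbol $a\circ B$. In the gapped case all its limiting Rényi entropies are exactly $d$ times the original ones.

A single gapped symbol shows that there are no further maps of this kind.

**Theorem 2.** Let $a_0(z)=\frac12\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix}$ and $0<\alpha<\infty$. Let $\phi:\mathbb T\to\mathbb T$ be a smooth map of degree $d\ge1$. Then $c_{h_\alpha}(a_0\circ\phi)\ge d\,c_{h_\alpha}(a_0)$, with equality if and only if $\phi$ is a Blaschke product.

We also prove the determinant conjecture of [3] under a positivity hypothesis. Some hypothesis is needed, since the determinants can vanish.

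**Theorem 3.** Let $\varphi$ be an $m\times m$ matrix with entries in $\mathcal P$, not necessarily Hermitian, with $\varphi+\varphi^*$ uniformly positive definite. Then
$$\det T_X(\varphi)\,\prod_{i<j}\big(\det T_{[x_i,x_j)}(\varphi)\big)^{(-1)^{i+j}}\longrightarrow1\qquad\text{as }\ell(X)\to\infty .$$

For $p\ge2$ our entropies are those of the fermions, not of the Jordan–Wigner spins. We do not claim a closed form for $c_f(a)$ or a rate of convergence.

**Plan.** Sections 2–4 prove the uniform bound, which reduces everything else to a dense set of test functions. Section 5 shows that the difference between $a$ and models of its jumps is exactly covariant. Section 6 treats several intervals for the model. Section 7 computes the anomalous term from the scalar Fisher–Hartwig theorem. Section 8 proves Theorems 2 and 3.

## 2. Preliminaries

Extend test functions by constants outside $[0,1]$. For $0<q\le1$ write $|K|_q=\sum_ns_n(K)^q$, where $s_n$ are the singular values. By Rotfel'd's inequality, $|K+K'|_q\le|K|_q+|K'|_q$.

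A family of operators is *negligible* if $|K|_q$ is bounded on it for every $q>0$. Equivalently, $s_n(K)\le C_Mn^{-M}$ uniformly, for every $M$. Constants may depend on the symbols, $p$ and $s$, but never on $X$ or on the test function.

The first lemma is the spectral shift bound of Combes, Hislop and Nakamura [10].

**Lemma 4.** Let $q=1-1/s$. For Hermitian matrices $A,A'$ of equal size,
$$|\operatorname{Tr}f(A)-\operatorname{Tr}f(A')|\le\|f'\|_s\,|A-A'|_q .$$
Let $\psi$ be absolutely continuous on $[0,\infty)$ with $\psi(0)=0$, and put $\Sigma_\psi(K)=\sum_n\psi(s_n(K))$. If $|K|_q$ and $|K'|_q$ are finite, then
$$|\Sigma_\psi(K)-\Sigma_\psi(K')|\le2\|\psi'\|_s\,|K-K'|_q .$$

*Proof.* Suppose $A-A'$ has rank one and norm $\sigma$. By interlacing, the difference of traces is $\pm\int_Ef'$ for a set $E$ of measure $\sigma$. Hölder's inequality bounds this by $\|f'\|_s\sigma^q$. In general, add the rank-one spectral components of $A-A'$ one at a time.

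For $K,K'$ of finite rank, apply this to $\begin{pmatrix}0&K\\K^*&0\end{pmatrix}$, with $\psi=0$ on the negative axis. The general case follows by truncating the singular value expansions, since $|\psi(t)|\le\|\psi'\|_st^q$. ∎

**Lemma 5.** Let $I$ be a real interval of length $\ell\ge1$. Suppose that
$$\|\partial_x^rk(x,\cdot)\|_2\le C_r\,\ell^{-r-1/2}\qquad(x\in I,\ r\ge0).$$
Then the operators with kernel $k$, with $x$ ranging over $I$ or $I\cap\mathbb Z$, are negligible, with bounds depending only on the $C_r$.

*Proof.* Cut $I$ into $n$ equal parts. On each, replace $k$ by its Taylor polynomial in $x$ of degree less than $r$. The result has rank at most $nr$, and the Hilbert–Schmidt error is at most $2C_rn^{-r}$. The case $r=0$ bounds the norm. ∎

**Lemma 6.** We have $f_\tau\in W^{1,s}[0,1]$ and $\|f_\tau'\|_s\le m^2\|f'\|_s$.

*Proof.* By Rellich's theorem, $f_\tau=\sum_{i=1}^mf\circ\lambda_i$ with real-analytic eigenvalues $\lambda_i(t)$, and $|\lambda_i'|\le1$. The characteristic polynomial has degree at most $m$ in $t$. So a nonconstant $\lambda_i$ is piecewise monotone and takes almost every value at most $m$ times. Hence $\int|f'(\lambda_i)\lambda_i'|^s\le m\|f'\|_s^s$. ∎

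### Circulants

Let $I$ be an interval of $N$ integers, let $\omega\in[0,1)$, and put $\zeta_j=e^{2\pi i(j+\omega)/N}$. Define
$$D_I(a)_{xy}=\frac1N\sum_{j=0}^{N-1}a(\zeta_j)\zeta_j^{\,y-x}\qquad(x,y\in I).$$
Let $D_X(a)$ be the direct sum of these matrices over the components of $X$. In an orthonormal basis independent of $a$, it is the direct sum of the values $a(\zeta_j)$. Thus $D_X$ is a $*$-homomorphism, and
$$F_f(X,a)=\int_0^1\big[\operatorname{Tr}f(T_X(a))-\operatorname{Tr}f(D_X(a))\big]\,d\omega.\tag{2}$$

**Lemma 7.** Let $v\in\mathcal P$ be continuous. Then $|[P_+,v]|_q<\infty$ for all $q>0$, and $T_X(v)-D_X(v)$ is negligible, uniformly in $X$ and $\omega$.

*Proof.* Use a smooth partition of unity by short arcs, each containing at most one break point of $v$. This gives a finite sum $\hat v(n)=\sum_\tau\tau^{-n}k_\tau(n)$ with $\tau\in\mathbb T$. Here $k_\tau$ is the Fourier transform of a compactly supported continuous function $v_\tau(\theta)$ that is smooth on each side of $0$. The $(r+1)$-st derivative of $\theta^rv_\tau$ has bounded variation, so
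$$|k_\tau^{(r)}(t)|\le C_r(1+|t|)^{-r-2}.$$
The factors $\tau^{-n}$ only multiply rows and columns by phases.

Consider the rows $2^j\le x<2^{j+1}$ of the Hankel matrices $(k_\tau(\pm(x+y)))_{x\ge1,\,y\ge0}$. By Lemma 5 they form $2^{-j}$ times a negligible family. Summing over $j$ proves the first claim.

The blocks of $T_X(v)$ between different components are, up to sign, submatrices of translates of $[P_+,v]$. On a component of length $N$, the absolutely convergent Fourier series of $v$ gives
$$D_I(v)_{xy}-T_I(v)_{xy}=\sum_{l\ne0}e^{2\pi il\omega}\,\hat v(x-y+lN).$$
The terms $l=\pm1$ are again such submatrices. For each $\tau$, the remaining terms give the kernel $\sum_{|l|\ge2}e^{2\pi il\omega}\tau^{-lN}k_\tau(x-y+lN)$. Its $r$-th derivative in $x$ is $O(N^{-r-2})$, so Lemma 5 applies. ∎

## 3. Reduction to the sawtooth

Let $\eta(e^{i\theta})=1-\theta/2\pi$ for $0<\theta<2\pi$. This function jumps from $0$ to $1$ at $z=1$. It has $\hat\eta(0)=\frac12$ and $\hat\eta(n)=1/(2\pi in)$ for $n\ne0$. For $\tau\in\Gamma(a)$ put
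$$\eta_\tau(z)=\eta(z/\tau),\qquad\Delta_\tau=a(\tau+)-a(\tau-),\qquad u_\tau=a(\tau-)+\Delta_\tau\eta_\tau .$$
For any scalar symbol $\xi$, diagonalising $T_X(\xi)$ shows that
$$F_f\big(X,\,a(\tau-)+\Delta_\tau\xi\big)=F_{f_\tau}(X,\xi).\tag{3}$$
Since $T_X(\eta_\tau)$ and $T_X(\eta)$ are unitarily equivalent, $F_f(X,u_\tau)=F_{f_\tau}(X,\eta)$.

**Proposition 8.** $\;\big|F_f(X,a)-\sum_{\tau\in\Gamma(a)}F_{f_\tau}(X,\eta)\big|\le C\|f'\|_s$.

*Proof.* Drop the subscript $X$. Exclude the finitely many $\omega$ for which some $\zeta_j$ is a jump. Put $q=1-1/s$, and write $A\sim A'$ if $|A-A'|_q$ is bounded uniformly in $X$ and $\omega$.

Let $K_\tau=T(\eta_\tau)-D(\eta_\tau)$. Since $a-\sum\Delta_\tau\eta_\tau$ is continuous, Lemma 7 gives
$$T(a)\sim D(a)+\sum_\tau\Delta_\tau\otimes K_\tau.\tag{4}$$

*Step 1: $K_\tau$ is concentrated near $\tau$.* Let $v=z-\tau$. Both $v$ and $v\eta_\tau$ are continuous, and
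$$D(v)K_\tau=[D(v)-T(v)]\,T(\eta_\tau)+[T(v)T(\eta_\tau)-T(v\eta_\tau)]+[T(v\eta_\tau)-D(v\eta_\tau)].$$
The middle bracket has bounded norm and rank at most $p$. By Lemma 7, $D(v)K_\tau$ is negligible.

*Step 2: a small subspace carrying $K_\tau$.* Choose $\rho\in(0,1)$ so that the closed arcs of radius $\rho$ about the jumps are disjoint. For $j\ge0$, let $\chi^\pm_{\tau,j}$ be the indicator of
$$\{\tau e^{\pm i\theta}:\ \rho2^{-j-1}<\theta\le\rho2^{-j}\}.$$
The projections $Q^\pm_{\tau,j}=D(\chi^\pm_{\tau,j})$ are mutually orthogonal. Since $|\chi^\pm_{\tau,j}/v|\le C2^j$, Step 1 gives
$$s_n(Q^\pm_{\tau,j}K_\tau)\le C_M2^jn^{-M}\qquad\text{for every }M.$$

Put $n_j=\lceil2^{jq/2}\rceil$. Let $E^\pm_{\tau,j}\le Q^\pm_{\tau,j}$ project onto the first $n_j$ left singular vectors of $Q^\pm_{\tau,j}K_\tau$, or onto its range if the rank is smaller. Since $a$ is Lipschitz on each side of $\tau$, for $Mq>1$ we get
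$$|(Q^\pm_{\tau,j}-E^\pm_{\tau,j})K_\tau|_q\le C2^{jq}n_j^{1-Mq},\qquad |(D(a)-a(\tau\pm))E^\pm_{\tau,j}|_q\le Cn_j2^{-jq}.$$
Both bounds are summable in $j$ once $Mq>3$. Also $(1-\sum_{j,\pm}Q^\pm_{\tau,j})K_\tau$ is negligible by Step 1, because $1/v$ is bounded outside the arc.

With $E_\tau^\pm=\sum_jE^\pm_{\tau,j}$ and $E_\tau=E^+_\tau+E^-_\tau$, it follows that
$$K_\tau\sim E_\tau K_\tau,\qquad D(a)E^\pm_\tau\sim a(\tau\pm)\otimes E^\pm_\tau .$$

*Step 3: block decomposition.* Put $E_0=1-\sum_\tau E_\tau$ and $A_\tau=\sum_\pm a(\tau\pm)\otimes E_\tau^\pm$. The last two relations, their adjoints and (4) give
$$D(a)\sim E_0D(a)E_0\oplus\bigoplus_\tau A_\tau,\qquad T(a)\sim E_0D(a)E_0\oplus\bigoplus_\tau\big(A_\tau+\Delta_\tau\otimes E_\tau K_\tau E_\tau\big).$$
By Lemma 4,
$$\operatorname{Tr}f(T(a))-\operatorname{Tr}f(D(a))=\sum_\tau J_\tau+O(\|f'\|_s),$$
where
$$J_\tau=\operatorname{Tr}f(A_\tau+\Delta_\tau\otimes E_\tau K_\tau E_\tau)-\operatorname{Tr}f(A_\tau).$$
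The same argument applies to $u_\tau$, with the same projections $E^\pm_\tau$. It gives
$$\operatorname{Tr}f(T(u_\tau))-\operatorname{Tr}f(D(u_\tau))=J_\tau+O(\|f'\|_s).$$
Subtract these relations and integrate over $\omega$ using (2). ∎

## 4. The uniform bound for the sawtooth

**Proposition 9.** There is a linear functional $\tilde b$ with $|\tilde b(g)|\le C\|g'\|_s$ such that
$$|F_g(X,\eta)-\tilde b(g)\Lambda(X)|\le C\|g'\|_s .$$

The passage to a convolution operator in logarithmic variables below is a classical idea [21, 17].

*Proof.* In this proof, $\mathcal O$ denotes a quantity bounded by $C\|g'\|_s$.

*Step 1: passing to singular values.* Let $\nu$ be the indicator of the upper half circle, so that $\hat\nu(n)=\frac{1-(-1)^n}{2\pi in}$ for $n\neq0$. Proposition 8 gives
$$F_g(X,\nu)=F_g(X,\eta)+F_g(X,1-\eta)+\mathcal O.$$
The two terms on the right are equal, because $T_X(1-\eta)$ is the transpose of $T_X(\eta)$.

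Conjugation by $(-1)^x$ turns $T_X(\nu)$ into $1-T_X(\nu)$. Hence $F_g(X,\nu)=\operatorname{Tr}g^{\rm sym}(T_X(\nu))$, where
$$g^{\rm sym}(t)=\tfrac12\big[g(t)+g(1-t)-g(0)-g(1)\big].$$
Define $\psi$ by $\psi(\sqrt{t(1-t)})=g^{\rm sym}(t)$, and extend it by a constant beyond $\frac12$. For $s_1>1$,
$$\int|\psi'|^{s_1}\le\int_0^{1/2}|(g^{\rm sym})'(t)|^{s_1}(1-2t)^{1-s_1}\,dt .$$
If $s_1$ is close enough to $1$, Hölder's inequality gives $\|\psi'\|_{s_1}\le C\|g'\|_s$. So, by Lemma 4, negligible perturbations change $\Sigma_\psi$ by $\mathcal O$.

Let $Y_X=[P_X,\nu]$. Since $\nu$ is a projection, the nonzero singular values of $Y_X$ are the nonzero numbers $\sqrt{t(1-t)}$, each taken twice, where $t$ runs over the eigenvalues of $T_X(\nu)$. Therefore
$$4F_g(X,\eta)=\Sigma_\psi(Y_X)+\mathcal O.\tag{5}$$

Call a block $P_U\nu P_V$ *far* if one of $U,V$ lies in an interval of length $\ell\ge1$ whose distance from the other is at least a fixed multiple of $\ell$. Far blocks are negligible, by Lemma 5 applied to $1/(x-y)$.

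*Step 2: one interval.* Let $I=[0,N)$. We may assume $N\ge4$. Put $n=\lfloor N/4\rfloor$. In $(1-P_I)\nu P_I$, keep the two corner blocks
$$[-2n,0)\times[0,2n)\qquad\text{and}\qquad[N,N+2n)\times[N-2n,N).$$
They have disjoint rows and disjoint columns, and the rest is a sum of three far blocks. Separate even and odd sites. Up to a phase and relabelling, each corner becomes $H_n^{1/2}\oplus H_n^{3/2}$, where
$$H_n^c=\Big(\frac1{2\pi(i+j+c)}\Big)_{0\le i,j<n}.$$

Let $H_n^c$ act on step functions in $L^2[1,n+1]$, and compare it with the kernel $1/(2\pi(x+y))$. The two kernels differ by $O((x+y)^{-2})$. Cut $[1,\infty)^2$ into the blocks
$$[2^j,2^{j+1})\times[1,2^{j+1})\qquad\text{and}\qquad[1,2^j)\times[2^j,2^{j+1}),\qquad j\ge0.$$
On these blocks each kernel is negligible by Lemma 5, and their difference $K_j$ has norm $O(2^{-j})$. Thus
$$|K_j|_q\le\|K_j\|^{q/2}|K_j|_{q/2}\le C_q2^{-jq/2},$$
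and the whole difference is negligible.

The substitution $x=e^u$ turns the second kernel into $\frac1{4\pi\cosh((u-u')/2)}$. Let $\mathsf W_t$ be this convolution operator on $L^2[0,t]$, and put $\Psi(t)=\Sigma_\psi(\mathsf W_t)$. We have shown that
$$\Sigma_\psi(Y_I)=8\Psi(\log(n+1))+\mathcal O .$$

The Hankel operator with kernel $1/\cosh((u+u')/2)$ on $L^2[0,\infty)$ has finite $|\cdot|_q$ for all $q$. This follows from Lemma 5 on unit intervals and exponential decay. Hence $\mathsf W_{t+t'}-\mathsf W_t\oplus\mathsf W_{t'}$ is negligible. So is $\mathsf W_t$ for $t\le1$. Therefore
$$\Psi(t+t')=\Psi(t)+\Psi(t')+\mathcal O,\qquad\Psi(t)=\mathcal O\quad(t\le1).$$
By telescoping, $\lim_k2^{-k}\Psi(2^kt)$ exists and differs from $\Psi(t)$ by $\mathcal O$. This limit is additive in $t$ and is $\mathcal O$ on $(0,1]$, so it is linear in $t$. Write it as $\frac12\tilde b(g)t$. Then $\tilde b$ is linear and bounded, and
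$$\Sigma_\psi(Y_I)=4\tilde b(g)\log N+\mathcal O .$$

*Step 3: induction on $p$.* Let $I=[x_j,x_{j+1})$ have the minimal length $\ell=\ell(X)$; it is either a component or a gap. The set $X'=X\triangle I$ has $p-1$ components, and $Y_X=Y_{X'}\pm Y_I$.

Let $P$ project onto the integers within distance $\ell/2$ of $I$, and put $P^\perp=1-P$. The indicator of $X'$ is constant on $[x_j-\ell,x_{j+1}+\ell)$. Hence $Y_I-PY_IP$ and $Y_{X'}-P^\perp Y_{X'}P^\perp$ each consist of two far blocks. It follows that
$$\Sigma_\psi(Y_X)=\Sigma_\psi(Y_{X'})+\Sigma_\psi(Y_I)+\mathcal O .$$
For every other endpoint $x_i$, the ratio $|x_i-x_j|/|x_i-x_{j+1}|$ lies in $[\frac12,2]$. Thus $\Lambda(X)=\Lambda(X')+\log\ell+O(1)$. Induction and (5) finish the proof. ∎

We shall use the following standard fact repeatedly.

**Closure principle.** Suppose linear functionals of $f$, indexed by $X$, are uniformly bounded by $C\|f'\|_s$. Suppose they converge as $\ell(X)\to\infty$ on a set of functions whose derivatives span a dense subspace of $L^s[0,1]$. Then they converge for every $f\in W^{1,s}$, and the limit obeys the same bound.

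## 5. Localisation and exact covariance

A *splitting* of $a$ is a finite family of symbols $(u_k)$ such that $\Gamma(a)$ is the disjoint union of the $\Gamma(u_k)$, and $u_k(\tau\pm)=a(\tau\pm)$ for $\tau\in\Gamma(u_k)$. The family $(u_\tau)$ of Section 3 is a splitting. If $a$ is continuous, so is the empty family.

**Proposition 10.** For every splitting and every $f\in W^{1,s}$ there is a number $R_f(a;(u_k))$, independent of $p$, such that
$$F_f(X,a)-\sum_kF_f(X,u_k)\longrightarrow p\,R_f(a;(u_k))\qquad\text{as }\ell(X)\to\infty .$$
For a Blaschke product $B$ of degree $d$, the family $(u_k\circ B)$ is a splitting of $a\circ B$, and
$$R_f(a\circ B;(u_k\circ B))=d\,R_f(a;(u_k)).$$

*Proof.* By Proposition 8, the left side of the first formula is $O(\|f'\|_s)$. By the closure principle it suffices to treat $f(t)=t^n$, $n\ge1$.

*Step 1: an algebraic identity.* Let $\mathfrak A$ be the unital algebra freely generated by $\mathcal P$ and an idempotent $P$. Let $\mathfrak J$ be the ideal generated by the commutators $[P,v]$ with $v\in\mathcal P$ continuous. Write $\equiv$ for congruence of $m\times m$ matrices modulo $\mathfrak J$. Continuous scalar functions are central modulo $\mathfrak J$. We claim that
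$$Z(P):=(PaP)^n-Pa^nP-\sum_k\big[(Pu_kP)^n-Pu_k^nP\big]\equiv0 .$$

Telescoping gives
$$Pa^nP-(PaP)^n=\sum_{r=1}^{n-1}(Pa)^{r-1}\,(PaP^\perp)\,a^{n-r}P.\tag{6}$$
Since $a-\sum u_k$ is continuous, $PaP^\perp\equiv\sum_kPu_kP^\perp$.

Let $v$ be a continuous scalar function vanishing on $\Gamma(u_k)$. Then $vu_k$ is continuous, so
$$vPu_kP^\perp\equiv Pvu_kP^\perp\equiv0.\tag{7}$$
Choose a smooth $\chi_k$ equal to $1$ on $\Gamma(u_k)$ and to $0$ on the other jumps of $a$. Then (7) applies to $1-\chi_k$ and to every entry of $\chi_k(a-u_k)$.

It follows that any product containing both $Pu_kP^\perp$ and $a-u_k$ is $\equiv0$. Indeed, insert $\chi_k$ next to $Pu_kP^\perp$ and move it next to $a-u_k$. Expand $\chi_k(a-u_k)$ in matrix units, move each scalar entry back, and apply (7).

So in the term of (6) containing $Pu_kP^\perp$, we may replace each $a$ by $u_k$, one at a time. Using (6) for $u_k$ proves the claim. Thus $Z(P)$ is a finite sum of terms
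$$A(P)\,[P,v]\,A'(P),\tag{8}$$
with $v$ continuous and $A,A'$ matrices over $\mathfrak A$.

*Step 2: the limit.* We have $F_f(X,a)-\sum_kF_f(X,u_k)=\operatorname{Tr}Z(P_X)$. Put $P^{(j)}=P_+$ for odd $j$ and $P^{(j)}=P_-$ for even $j$. Then
$$[P_X,v]=\sum_{j=1}^{2p}z^{x_j}[P^{(j)},v]z^{-x_j}.$$
So the trace of (8) at $P=P_X$ is
$$\sum_{j=1}^{2p}\operatorname{Tr}\big(A(P_{X-x_j})\,[P^{(j)},v]\,A'(P_{X-x_j})\big).$$
The commutators are trace class by Lemma 7, and $P_{X-x_j}\to P^{(j)}$ strongly as $\ell(X)\to\infty$. Hence $Z(P_\pm)$ are trace class, and the limit holds with
$$R_f(a;(u_k))=\operatorname{Tr}Z(P_+)+\operatorname{Tr}Z(P_-).\tag{9}$$

*Step 3: covariance.* We use a classical unitary equivalence; see [11], and [2] for degree one. The space $\mathcal K=H^2\ominus BH^2$ has dimension $d$. The Wold decomposition gives
$$H^2=\bigoplus_{j\ge0}B^j\mathcal K,\qquad L^2=\bigoplus_{j\in\mathbb Z}B^j\mathcal K.$$
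So $z^j\otimes k\mapsto B^jk$ is a unitary map from $L^2\otimes\mathcal K$ onto $L^2$. It carries $P_\pm\otimes1$ to $P_\pm$ and $z\otimes1$ to $B$. By the Borel functional calculus, it carries $u\otimes1$ to $u\circ B$ for every $u\in\mathcal P$.

The operators $Z(P_\pm)$ for the composed symbols are therefore $d$ copies of the original ones. Now apply (9). ∎

## 6. Several intervals

For a function $\Phi$ of finite sets, define
$$\mathcal E\Phi(X)=\Phi(X)+\sum_{i<j}(-1)^{i+j}\,\Phi([x_i,x_j)).$$
By definition, $\mathcal E\Lambda=0$.

**Proposition 11.** For $g\in W^{1,s}$ and $\Phi=F_g(\,\cdot\,,\eta)$, we have $\mathcal E\Phi(X)\to0$ as $\ell(X)\to\infty$.

*Proof.* By Proposition 9 and the closure principle, we may take $g$ to be a polynomial.

*Step 1: inclusion–exclusion.* Call $I_j=[x_j,x_{j+1})$, $1\le j<2p$, the *cells*. Let $V$ be a nonempty finite set, and put $\Phi_V(Y)=\mathbf 1[V\subset Y]$. If $V\not\subset[x_1,x_{2p})$, then $\mathcal E\Phi_V=0$. Otherwise let $I_r$ and $I_{r'}$ be the first and last cells meeting $V$. Then
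$$-\sum_{i<j}(-1)^{i+j}\Phi_V([x_i,x_j))=\sum_{i\le r}(-1)^{i+1}\sum_{j>r'}(-1)^j=\mathbf 1[r\text{ and }r'\text{ are odd}].$$
Hence $|\mathcal E\Phi_V|\le1$, and $\mathcal E\Phi_V=0$ unless $V$ meets at least three cells. Summing over singletons shows that $\mathcal E$ annihilates the volume $|Y|$.

*Step 2: a sum over graphs.* We have $T_Y(\eta)=\frac12+\frac1{2\pi i}\mathsf K_Y$, where $\mathsf K_Y$ has entries $1/(x-y)$ off the diagonal and $0$ on it. It remains to treat $\Phi(Y)=\operatorname{Tr}\mathsf K_Y^{2n}$, since odd powers have trace zero.

The sum of $\prod_x(x-\pi(x))^{-1}$ over the cyclic permutations $\pi$ of a set with at least three elements is zero. This is the loop cancellation familiar from the Luttinger model [13]. To see it, fix an element $y$ and a cycle on the others. Inserting $y$ between consecutive elements $x,x'$ multiplies the weight by
$$\frac{x-x'}{(x-y)(y-x')}=\frac1{x-y}-\frac1{x'-y},$$
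and these factors sum to zero around the cycle.

So only fixed points and transpositions survive in the expansion of the determinant:
$$\det(1+t\mathsf K_Y)=\sum_{\mathcal M}\ \prod_{\{x,y\}\in\mathcal M}\frac{t^2}{(x-y)^2},$$
where $\mathcal M$ runs over all sets of disjoint pairs in $Y$.

Regard the pair weights as independent variables and take the formal logarithm. Monomials correspond to loopless multigraphs $G$ with vertices in $Y$ and no isolated vertices. To find the coefficient of $G$, we may set all variables outside $G$ to zero. So the coefficient depends only on the isomorphism type of $G$. It vanishes for disconnected $G$, because the sum over $\mathcal M$ then factorises. Comparing coefficients of $t^{2n}$ gives
$$\operatorname{Tr}\mathsf K_Y^{2n}=\sum_G\gamma(G)\,\Phi_{V(G)}(Y)\prod_{\{x,y\}\in E(G)}(x-y)^{-2}.$$
Here $G$ runs over connected multigraphs with $n$ edges and vertices in $\mathbb Z$, and $|\gamma(G)|\le C_n$.

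*Step 3: graphs meeting three cells.* Such a graph has vertices $y_1<x_j\le y_2<x_{j+1}\le y_3$ for some $j$. All edge weights are at most $1$, so its weight is at most that of a spanning tree. There are finitely many types of graph, tree and marking.

Put $\mu(x)=(1+|x|)^{-2}$. This function is summable, $\mu(0)=1$, and $\mu*\mu\le C\mu$. Let $o$ be the vertex where the tree paths between $y_1,y_2,y_3$ meet. Summing over all other vertices bounds the total weight by
$$C\sum_{o\in\mathbb Z}\ \sum_{y_1<x_j\le y_2<x_{j+1}\le y_3}\ \prod_{i=1}^3\mu(y_i-o).$$
For any set $U$ we have $\sum_{y\in U}\mu(y-o)\le C/(1+\operatorname{dist}(o,U))$. For each $o$, one of the three ranges is at distance at least $|o-x_j|$, and another is at distance at least $|o-x_{j+1}|$. The total is therefore at most
$$C\sum_o\frac1{(1+|o-x_j|)(1+|o-x_{j+1}|)}\le C\,\frac{\log(2\ell(X))}{\ell(X)} .$$
Together with Step 1, this proves the proposition. ∎

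## 7. Proof of Theorem 1

We use the scalar Fisher–Hartwig theorem for purely imaginary jump parameters, due to Basor [4]; see also [12].

> Let $V=V_0+\sum_k\delta_k\eta_{\tau_k}$, with $V_0$ real-valued and analytic on $\mathbb T$, the $\delta_k$ real and the $\tau_k$ distinct. Then
> $$\log\det T_{[0,N)}(e^V)=N\hat V(0)+\sum_{l=1}^Nl\,|\hat V(l)|^2+\sum_k\kappa(\delta_k)+o(1).\tag{10}$$

Here $\kappa(\delta)=\log[\mathsf G(1+\beta)\mathsf G(1-\beta)]+\gamma_E\beta^2$ with $\beta=i\delta/2\pi$, where $\mathsf G$ is the Barnes function and $\gamma_E$ is Euler's constant. Expanding $|\hat V(l)|^2$ gives the usual product form of the theorem.

### Step 1: an explicit family

For $\delta>0$ put
$$g_\delta(t)=\log\big(1+(e^\delta-1)t\big),\qquad\xi_\delta=\frac{e^{\delta\eta}-1}{e^\delta-1}.$$
These functions have three properties.

- The symbol $\xi_\delta$ by itself is a splitting of $\eta$.
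- The derivatives $g_\delta'$ span a dense subspace of $L^s$. Indeed, a function annihilating $1/(1+\epsilon t)$ for all $\epsilon>0$ has all moments zero.
- We have $b(g_\delta)=\delta^2/4\pi^2$. Indeed, $\int_0^1\frac{g_\delta(t)-\delta t}{t(1-t)}dt$ vanishes at $\delta=0$, and its $\delta$-derivative is $\int_0^1g_\delta'=\delta$.

Let $B$ be a Blaschke product with zeros $w_1,\dots,w_d$. Let $\sigma_1,\dots,\sigma_d\in\mathbb T$ be the solutions of $B=1$. Then
$$1-B(z)=(1-B(0))\prod_j\frac{1-\bar\sigma_jz}{1-\bar w_jz}.\tag{11}$$
Since $\eta(z)=\frac12-\frac1\pi\operatorname{Im}\log(1-z)$, the function $V=\delta\,\eta\circ B$ has the form required in (10). For $l\ge1$,
$$|\hat V(l)|=\frac{\delta}{2\pi l}\Big|\sum_j\sigma_j^l-\sum_jw_j^l\Big| .$$
Consequently
$$\sum_{l=1}^Nl|\hat V(l)|^2=\frac{\delta^2}{4\pi^2}\big(d\log N+d\gamma_E-\log\Pi\big)+o(1),$$
where
$$\Pi=\frac{\prod_{i\ne j}|1-\bar\sigma_j\sigma_i|\ \prod_{i,j}|1-\bar w_jw_i|}{\prod_{i,j}|1-\bar w_j\sigma_i|^2}.$$
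Differentiating (11) at $\sigma_i$, and evaluating it at $w_i$, gives
$$|B'(\sigma_i)|=|1-B(0)|\frac{\prod_{j\ne i}|1-\bar\sigma_j\sigma_i|}{\prod_j|1-\bar w_j\sigma_i|},\qquad1=|1-B(0)|\prod_j\frac{|1-\bar\sigma_jw_i|}{|1-\bar w_jw_i|}.$$
Divide the first identity by the second and multiply over $i$. This gives $\Pi=\prod_i|B'(\sigma_i)|$. So (10) becomes
$$F_{g_\delta}([0,N),\xi_\delta\circ B)=b(g_\delta)\Big(d\log N+d\gamma_E-\sum_{B(\sigma)=1}\log|B'(\sigma)|\Big)+d\kappa(\delta)+o(1).\tag{12}$$

### Step 2: parts 1 and 2

Take $B(z)=z$ in (12), and apply Proposition 10 to the splitting $\xi_\delta$ of $\eta$. This shows that $F_g([0,N),\eta)-b(g)\log N$ converges for $g=g_\delta$. Comparing with Proposition 9 gives $\tilde b(g_\delta)=b(g_\delta)$.

The functional $b$ is bounded, because $|g(t)-g(t')|\le\|g'\|_s|t-t'|^{1-1/s}$. By density, $\tilde b=b$. Propositions 8 and 9 and Lemma 6 now prove part 1.

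By the closure principle, for every $g\in W^{1,s}$ there is a number $c(g)$ with
$$F_g([0,N),\eta)=b(g)\log N+c(g)+o(1).$$
Since $\sum_{i<j}(-1)^{i+j}=-p$, Proposition 11 gives
$$F_g(X,\eta)=b(g)\Lambda(X)+p\,c(g)+o(1).$$
Proposition 10 for the splitting $(u_\tau)$ then proves part 2, with
$$c_f(a)=R_f(a;(u_\tau))+\sum_\tau c(f_\tau).$$

### Step 3: part 3

Each jump $\tau$ of $a$ gives $d$ jumps of $a\circ B$ with the same one-sided limits. Hence $b_f(a\circ B)=d\,b_f(a)$.

Put $\mathcal A_f(a,B)=c_f(a\circ B)-d\,c_f(a)$. By part 1 this is a bounded functional of $f$. For any splitting we have $c_f(a)-\sum_kc_f(u_k)=R_f(a;(u_k))$. So Proposition 10 gives
$$\mathcal A_f(a,B)=\sum_k\mathcal A_f(u_k,B).\tag{13}$$
Apply (13) to the splitting $\xi_\delta$ of $\eta$, and use (12). The result is
$$\mathcal A_g(\eta,B)=-b(g)\sum_{B(\sigma)=1}\log|B'(\sigma)|$$
for $g=g_\delta$. By density it holds for all $g\in W^{1,s}$.

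Finally apply (13) to the splitting $(u_\tau)$. By (3) and $\eta_\tau\circ B=\eta\circ(B/\tau)$,
$$\mathcal A_f(a,B)=\sum_\tau\mathcal A_{f_\tau}(\eta,B/\tau)=-\sum_\tau b(f_\tau)\sum_{B(\sigma)=\tau}\log|B'(\sigma)| .\qquad∎$$

## 8. Proofs of Theorems 2 and 3

### Proof of Theorem 2

The matrix $T_{[0,N)}(a_0)$ has the eigenvalue $\frac12$ twice, and its other eigenvalues are $0$ or $1$. Thus $c_{h_\alpha}(a_0)=2\log2$. Equality for Blaschke products follows from Theorem 1. (Symbols $a_0\circ B$ with infinite Blaschke products are studied in [19].)

Put $f(t)=(4t(1-t))^n$. For large $n$ we have $h_\alpha\ge(\log2)f$, because the ratio
$$\log\big(h_\alpha(t)/\log2\big)\big/\log\big(4t(1-t)\big)$$
is bounded. Near $\frac12$ this holds since $h_\alpha=\log2+O((t-\frac12)^2)$. Near $0$ and $1$ it holds since $h_\alpha$ is at least a positive multiple of $t(1-t)$.

The symbol $a=a_0\circ\phi$ is smooth and projection-valued. So $c_{h_\alpha}(a)\ge(\log2)\,c_f(a)$. Let $T_\pm=P_\pm\phi P_\pm$, acting on the range of $P_\pm$. Formula (9) for the empty splitting, with $f(a)=0$, gives
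$$c_f(a)=\sum_\pm\Big[\operatorname{Tr}(1-T_\pm T_\pm^*)^n+\operatorname{Tr}(1-T_\pm^*T_\pm)^n\Big].$$
All four terms are nonnegative. By the Toeplitz index theorem, $\dim\ker T_+^*\ge d$ and $\dim\ker T_-\ge d$. So two of the terms are each at least $d$, and $c_{h_\alpha}(a)\ge2d\log2$.

Equality forces $T_+^*T_+=1$. Applied to the constant function, this gives $\|P_+\phi\|_2=1=\|\phi\|_2$, so $\phi\in H^2$. A continuous unimodular function in $H^2$ is a finite Blaschke product. ∎

### Proof of Theorem 3

Since $\mathcal E$ annihilates the volume, we may multiply $\varphi$ by a small positive constant. So we may assume that $a=1-\varphi$ satisfies $\|a\|_\infty\le\rho$ for some $\rho\in(0,1)$. By convexity, the matrices $u_\tau$ of Section 3 also satisfy $\|u_\tau\|_\infty\le\rho$. Take $f(t)=\log(1-t)=-\sum t^n/n$, defined on matrices by this series.

Steps 1 and 2 in the proof of Proposition 10 do not use Hermiticity. For the monomial $t^n$, Step 1 produces $O(n^3)$ terms of the form (8). Indeed, (6) has $O(n)$ terms, each needs $O(n)$ replacements, and each replacement needs $O(n)$ commutations.

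In each such term, $v$ belongs to a fixed finite set. At least $n-2$ factors equal $a$ or some $u_\tau$, and all but boundedly many of the other factors are projections. Hence $|\operatorname{Tr}Z(P_X)|\le Cn^3\rho^n$, uniformly in $X$. By dominated convergence,
$$F_f(X,a)-\sum_\tau F_f(X,u_\tau)\longrightarrow pR$$
for a constant $R$ independent of $p$.

Identity (3) still holds, and $f_\tau$ is smooth on $[0,1]$. Applying Theorem 1 to the symbol $\eta$ gives constants $A_1,A_2,A_3$, independent of $p$, with
$$\operatorname{Tr}\log T_X(\varphi)=A_1|X|+A_2\Lambda(X)+A_3\,p+o(1).$$
The operation $\mathcal E$ annihilates the volume, $\Lambda$ and the number of components. Apply $\mathcal E$ and exponentiate. ∎
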